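\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}{Question}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{notation}{Notation}

\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\ball{\mathbb B}
\def\eps{\varepsilon}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\G{\mathcal G}
\def\K{\mathcal K}
\def\PP{\mathcal P}
\def\one{\mathbf 1}
\def\dd{\,\mathrm d}
\DeclareMathOperator{\nbd}{nbd}

\begin{document}
\title{Kakeya sets of generic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This paper is about the size of sets that contain a curve in every
direction. The curves are those that govern H\"ormander's oscillatory
integral operators \cite{hormander}
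$$T_Nf(x)=\int_{\R^{n-1}}e^{iN\varphi(x,y)}a(x,y)f(y)\dd y,\qquad x\in\R^n,$$
namely the level sets of $x\mapsto\nabla_y\varphi(x,y)$, with $y$ serving as
the direction. The phase $x'\cdot y+x_n|y|^2$ gives straight lines. Bourgain
\cite{bourgain:lp} showed that for some other phases the curves can be packed
into a surface, and that even for a generic phase short pieces of them can be
packed tightly enough to defeat the expected estimates. Wisewell
\cite{wisewell} then studied these sets for their own sake, and put the
following question for both Hausdorff and upper Minkowski dimension.

\begin{que}[{\cite[Question 2]{wisewell}}]\label{que:dim}
How small can a curved Kakeya set be for a given phase, and which phases force
its dimension to be $n$?
\end{que}

We answer the Minkowski form of this question for generic phases, in every
dimension $n\ge3$. Below, $\PP$ is the space of smooth phases with the
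$C^\infty$ topology, $\K_\delta$ is the curved Kakeya maximal operator, and
$\dim_H$, $\dim_P$ are Hausdorff and packing dimension. Definitions are in
Section~\ref{sec:defs}.

\begin{thm}[Generic phases]\label{thm:generic}
For every phase in a residual subset of $\PP$, all curved Kakeya sets have
packing dimension $n$, and hence upper Minkowski dimension $n$. More generally,
a Kakeya set $E$ over a non-empty set $Y$ of directions satisfies
$\dim_PE\ge\dim_HY+1$.
\end{thm}

So although generic curves can be compressed locally, they cannot be compressed
along their whole length at all small scales. For Hausdorff dimension we have
two results. The first concerns a dense set of phases.

\begin{thm}[Dense phases]\label{thm:dense}
For every phase in a dense subset of $\PP$ there is a $p<\infty$ such that
\begin{equation}\label{maximal}
\|\K_\delta f\|_p\le C_\eps\delta^{-\eps}\|f\|_p\qquad\text{for all }\eps>0.
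\end{equation}
For these phases $\dim_HE\ge\dim_HY+1$ whenever $E$ is a Kakeya set over
$Y\neq\emptyset$. In particular all curved Kakeya sets have Hausdorff
dimension $n$.
\end{thm}

The second concerns almost every phase in an infinite-dimensional class.

\begin{thm}[Random phases]\label{thm:random}
There is a sequence $\eps_k>0$, depending only on $n$, with the following
property. Let $\sum_{k\ge0}x_n^k\psi_k(y)$ converge in $C^\infty$, with
$\|\psi_k\|_{C^3}=O(\eps_k)$. Let $\eta>0$, and let $g_k$ be independent and
uniformly distributed in $[-\eta,\eta]$. Then almost surely all curved Kakeya
sets for
$$\varphi(x,y)=x'\cdot y+\sum_{k\ge0}x_n^k\big(\psi_k(y)+\eps_kg_k|y|^2\big)$$
have Hausdorff dimension $n$.
\end{thm}

Earlier lower bounds for generic phases were close to $n/2$. The universal
bounds are $\frac{n+1}2$ for odd $n$ and $\frac{n+2}2$ for even $n$, and they
are attained \cite{wisewell,bourgainguth}. For odd $n$, Guo, Liu and Xi
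\cite{glx} obtained $\frac{n+1}2+d_n$, with $0<d_n<\frac12$, on an open dense
set of phases. In $\R^3$, Nadjimzadah \cite{nad:new} obtained $2.348$ on an open
set of translation-invariant phases. These are bounds for Hausdorff dimension,
and we know of no better generic bounds for packing or Minkowski dimension.

The closest work is Nadjimzadah's paper \cite{nad:lift}. He showed that curves
which are polynomial in $x_n$ lift to straight lines in a higher dimension.
Assuming the Kakeya conjecture in all dimensions, he found the exact answer to
Question~\ref{que:dim} for Wisewell's parabolas, and proved that full Hausdorff
dimension holds on a dense subset of the H\"ormander-type \emph{families of
curves} of \cite{ggnsz}. That conjecture has since been obtained by OpenAI
\cite{openai}, and Theorems~\ref{thm:generic}--\ref{thm:random} use both this
theorem and Nadjimzadah's lift.

Most H\"ormander-type families do not come from a phase, and outside the
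translation-invariant case there is no reason for his approximating families
to do so. Our main step is to approximate an arbitrary phase by \emph{phases}
whose curves are polynomial, with a leading coefficient that records the
direction and nothing else. We do this by factoring the associated canonical
transformation into shears. Theorem~\ref{thm:random} needs another idea: the
direction is read from the second highest coefficient of a truncated curve, by
evaluating the curve at a large finite height.

Nadjimzadah suggests, following \cite{ggnsz}, that full \emph{Hausdorff}
dimension should hold on an \emph{open} dense set. We have not proved this, and
Section~\ref{sec:final} explains where our argument stops.

We also take up the question on which Wisewell's arithmetic method depends.
For a finite set $\G\subset\Z^{n-1}\times\Z^{n-1}$ with coordinate projections
$\A$ and $\B$, and a matrix $X$, put $\pi_X(\G)=\{a+Xb:(a,b)\in\G\}$.

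\begin{que}[{\cite[Question 4]{wisewell}}]\label{que:sum}
For which real matrices $X_1,\dots,X_N$ is there an $\eps>0$ such that every
$\G$ satisfies
\begin{equation}\label{sumdiff}
\#\pi_{-I}(\G)\le\max\big\{\#\A,\ \#\B,\ \#\pi_{X_1}(\G),\dots,
\#\pi_{X_N}(\G)\big\}^{2-\eps}\,?
\end{equation}
\end{que}

Scalar cases go back to Bourgain \cite{bourgain:dim} and Katz and Tao
\cite{katztao}. Wisewell found one sufficient relation between two matrices, and
one obstruction, which she called a secular vector. Let matrices act on
$(\Q^{n-1})^k$ one factor at a time. Call a non-zero $\Q$-subspace
$W\subset(\Q^{n-1})^k$ \emph{secular} if
$$X_jW\subset X_1W\subset(\Q^{n-1})^k\quad\text{for all }j,
\qquad\text{and}\qquad X_1W\cap W=0.$$

\begin{thm}[Matrix sumsets]\label{thm:sum}
Suppose that $X_1$ is invertible. Then \eqref{sumdiff} holds for some $\eps>0$
if and only if there is no secular subspace. It is enough to test $k\le n-1$.
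\end{thm}

This does not depend on \cite{openai}. It determines exactly which rational
parabolas admit such an inequality (Corollary~\ref{cor:parabola}).

Section~\ref{sec:poly} treats polynomial curves and Section~\ref{sec:approx}
contains the approximation theorem. Theorems~\ref{thm:generic} and
\ref{thm:dense} are proved in Section~\ref{sec:generic},
Theorem~\ref{thm:random} in Section~\ref{sec:random}, and
Theorem~\ref{thm:sum} in Section~\ref{sec:arith}.

\subsection{Phases, sets and maximal functions}\label{sec:defs}
\begin{notation}
Put $d=n-1$. Let $\ball$ be the closed unit ball of $\R^d$, let
$D=\ball\times[-1,1]$, and write points of $D$ as $x=(x',t)$. Let $\PP$ be the
set of real $\varphi\in C^\infty(D\times\ball)$ such that, in operator norm,
\begin{equation}\label{rank}
\Big\|\frac{\partial^2\varphi}{\partial x'\partial y}-I\Big\|<1
\qquad\text{on }D\times\ball.
\end{equation}
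For $y\in\ball$, $\omega\in\R^d$ and $0<\delta<1$ put
$$\Gamma_y(\omega)=\{x\in D:\nabla_y\varphi(x,y)=\omega\},\qquad
T^\delta_y(\omega)=\{x\in D:|\nabla_y\varphi(x,y)-\omega|<\delta\}.$$
\end{notation}

Any H\"ormander phase has the form \eqref{rank} locally, after a linear change
of variables and a rescaling. The space $\PP$ is open in a Fr\'echet space, so
its residual subsets are dense. We never use H\"ormander's curvature condition.
That condition is open, so Theorems~\ref{thm:generic} and \ref{thm:dense} hold
equally within the H\"ormander phases of any given signature.

By \eqref{rank}, $\Gamma_y(\omega)$ has at most one point at each height $t$.
An \emph{arc} is a connected subset of it with more than one point.

\begin{defn}
A set $E\subset D$ is a \emph{Kakeya set over} $Y\subset\ball$ if for each
$y\in Y$ it includes an arc of some $\Gamma_y(\omega)$. It is a \emph{curved
Kakeya set} if $Y$ can be taken of positive outer measure. The \emph{maximal
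function} is
$$\K_\delta f(y)=\sup_\omega\ \delta^{-d}\int_{T^\delta_y(\omega)}|f|,
\qquad y\in\ball.$$
\end{defn}

Recall that $\dim_PE$ is the infimum, over countable covers $E\subset\bigcup
E_i$, of the supremum of the upper Minkowski dimensions of the $E_i$. Sets and
maximal functions are linked in the usual way (compare \cite{wolff}).

\begin{lem}\label{lem:link}
For each $\varphi\in\PP$ there is a $c>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $F$ meets $\Gamma_y(\omega)$ at a set of heights of outer measure
at least $\lambda$, then $\K_\delta\one_{\nbd_\delta F}\ge c\lambda$ on
$\ball\cap B(y,c\delta)$.
\item[(ii)] If $E$ is a Kakeya set over $Y$ and $\dim_HE<\alpha+1$, then there
are open sets $F_k$ with $|F_k|\lesssim2^{-k(d-\alpha)}$ such that each $y\in Y$
satisfies, for infinitely many $k$,
\begin{equation}\label{often}
\K_{2^{-k}}\one_{F_k}\ge ck^{-2}\quad\text{on }\ball\cap B(y,c2^{-k}).
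\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $(x',t)\in F\cap\Gamma_y(\omega)$ and $|\bar y-y|<c\delta$, with $c$
small. By \eqref{rank}, each $(z,t)\in D$ with $|z-x'|<\delta/4$ lies in
$T^\delta_{\bar y}(\omega)\cap\nbd_\delta F$. These $z$ have measure
$\gtrsim\delta^d$, and we integrate in $t$.

(ii) Since $\mathcal H^{\alpha+1}(E)=0$, there are sets $E_k$, each a union of
at most $2^{k(\alpha+1)}$ balls of radius $2^{-k}$, such that every point of $E$
lies in infinitely many $E_k$. By the Borel--Cantelli lemma, an arc in $E$ meets
$E_k$ at a set of heights of measure at least $k^{-2}$ for infinitely many $k$.
Apply (i), with $F_k=\nbd_{2^{-k}}E_k$.
\end{proof}

\section{Polynomial curves}\label{sec:poly}
Our one deep input is the Kakeya maximal theorem, which we use in arbitrarily
high dimension.

\begin{thm}[\cite{openai}]\label{thm:kakeya}
Let $m\ge1$, $A\ge1$ and $\eps>0$. For $F\ge0$ on $\R^{m+1}$ and $0<\delta<1$
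put
$$F^*(v)=\sup_{u\in\R^m}\ \delta^{-m}\int_{-2}^2\int_{|z|<A\delta}
F(u+tv+z,t)\dd z\dd t.$$
Then $\int_{|v|\le A}(F^*)^{m+1}\le C_{m,A,\eps}\,\delta^{-\eps}\int F^{m+1}$.
\end{thm}

The manuscript \cite{openai} proves the local smoothing conjecture in all
dimensions; see \cite{xwang} for an exposition. Theorem~\ref{thm:kakeya} follows
by the known implications through the Bochner--Riesz and restriction conjectures
\cite{tao,wolff}.

The case $R=\infty$ of the next lemma is Nadjimzadah's lifting argument
\cite{nad:lift}. Finite $R$ will be needed in Section~\ref{sec:random}. For
$X(t)=\sum_{j=0}^Ma_jt^j$ with $a_j\in\R^d$, put
$$b_R(X)=R^{-M}X(R),\qquad b_\infty(X)=a_M.$$

\begin{lem}\label{lem:lift}
Let $M\ge1$, $A\ge1$, $\eps>0$ and $p=Md+1$. There is a constant $L(M,A,\eps)$
such that for each $R\in[4,\infty]$, $0<\delta<1$ and $0\le f\in L^p(\R^n)$ we
can find a Borel function $G\ge0$ on $\R^d$ with
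$$\int G^p\le L(M,A,\eps)\,\delta^{-\eps}\int f^p$$
and
\begin{equation}\label{dominate}
\delta^{-d}\int_{-1}^1\int_{|z|<A\delta}f(X(t)+z,t)\dd z\dd t\le G(b_R(X))
\end{equation}
for every $X$ of degree at most $M$ whose coefficients satisfy $|a_j|\le A$.
\end{lem}
\begin{proof}
First let $R=\infty$. We prove \eqref{dominate} with the integral taken over
$|t|\le2$. Let $A'$ be large in terms of $M$ and $A$, and define $F$ on
$(\R^d)^M\times\R$ by
$$F(u_0,\dots,u_{M-1},t)=f\Big(\sum_{j<M}t^ju_j,\ t\Big)$$
when $|t|\le2$ and $|u_1|,\dots,|u_{M-1}|\le A'$, and by $F=0$ otherwise.
Integrating first in $u_0$ gives $\int F^p\lesssim\int f^p$.

Take $\rho_1,\dots,\rho_{M-1}\in\ball$ and put $\rho_0=0$, $\rho_M=a_M$. The
straight line
$$u_j(t)=a_j-\rho_j+t\rho_{j+1}\qquad(0\le j<M)$$
has slope $(\rho_1,\dots,\rho_{M-1},a_M)$, and $\sum_jt^ju_j(t)=X(t)$ because
the sum telescopes. For fixed $|z_1|,\dots,|z_{M-1}|<\delta$, the point
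$\sum_jt^jz_j$ covers the ball $|z|<A\delta$ as $z_0$ ranges over
$|z_0|<(A+2^M)\delta$. Hence the average of $f$ along $X$ is at most
$CF^*(\rho_1,\dots,\rho_{M-1},a_M)$, where $F^*$ is formed with $m=Md$ and the
constant $A'$. This holds for every $\rho$. So we may take $G(b)$, for
$|b|\le A$, to be a constant times the $L^p(\ball^{M-1})$ norm of
$F^*(\cdot,b)$, and $G(b)=0$ otherwise. Theorem~\ref{thm:kakeya} gives the
bound on $G$.

Now let $4\le R<\infty$. Substitute $s=t/(1-t/R)$, so that $|s|\le2$ when
$|t|\le1$. The map
$$(x',t)\longmapsto\big((1+s/R)^Mx',\ s\big)$$
dilates each slice, and changes volume, by factors bounded above and below in
terms of $M$ alone. It takes the graph of $X$ into the graph of
$$\tilde X(s)=\sum_{j=0}^Ma_js^j(1+s/R)^{M-j}.$$
The coefficients of $\tilde X$ are bounded in terms of $M$ and $A$, and that of
$s^M$ is $b_R(X)$. Apply the first case to the transported function.
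\end{proof}

\section{Approximating a phase}\label{sec:approx}
\begin{defn}
A phase $\varphi\in\PP$ is \emph{tame} if there is a polynomial map
$X(\omega,y,t)$ such that
\begin{equation}\label{tame}
X\big(\nabla_y\varphi(x',t,y),\,y,\,t\big)=x'\qquad\text{on }D\times\ball,
\end{equation}
and such that $X$ has positive degree in $t$, with a leading coefficient $b(y)$
that is independent of $\omega$ and embeds $\ball$ diffeomorphically in $\R^d$.
\end{defn}

\begin{prop}\label{prop:tame}
Tame phases are dense in $\PP$.
\end{prop}

Replacing $\varphi$ by a polynomial would not help, since the curves would then
be algebraic rather than polynomial. Replacing the curves by polynomials would
in general lose the phase. We approximate instead the canonical transformation
that $\varphi$ generates.

Give $\R^d\times\R^d$ coordinates $(u,v)$ and the symplectic form
$\mathrm dv\wedge\mathrm du$. A \emph{shear} is a map, depending on the
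parameter $t$, of one of the two forms
$$(u,v)\mapsto\big(u+\nabla_vh(v,t),\ v\big),\qquad
(u,v)\mapsto\big(u,\ v+\nabla_uh(u,t)\big),$$
where $h$ is a real polynomial. Shears are symplectic. Approximation by
compositions of such maps is a known technique \cite{forstneric,turaev}. We give
the proof because we need polynomial dependence on $t$.

\begin{lem}\label{lem:shear}
Let $\chi_{s,t}$, for $s\in[0,1]$ and $t\in[-1,1]$, be a smooth family of
symplectic diffeomorphisms of $\R^{2d}$ with $\chi_{0,t}=\mathrm{id}$. For any
closed ball $K$ and any $m$, the map $(z,t)\mapsto\chi_{1,t}(z)$ is a limit in
$C^m(K\times[-1,1])$ of finite compositions of shears.
\end{lem}
\begin{proof}
The vector field $(\partial_s\chi_{s,t})\circ\chi_{s,t}^{-1}$ is symplectic, so
it has a smooth Hamiltonian $H(s,t,z)$. Trajectories starting in $K$ stay in a
compact set. Approximate $H$ in $C^{m+2}$, on a larger compact set, by a
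polynomial. By continuous dependence for ordinary differential equations this
changes the time-one map on $K$ as little as we like in $C^m$. Polynomials in
$z$ are spanned by powers of linear forms, so we may assume that
$$H=\sum_ic_i(s,t)\,\ell_i(z)^{k_i},$$
with $c_i$ polynomial and $\ell_i$ non-zero and linear.

Freeze $s$ and choose a linear symplectic map $\Lambda_i$ with
$\ell_i=v_1\circ\Lambda_i$. The time-$\tau$ map of the $i$th term of $H$ is then
$\Lambda_i^{-1}S\Lambda_i$, where $S$ is a shear with
$h=\pm\tau c_i(s,t)v_1^{k_i}$. The linear shears generate $Sp(2d,\R)$, since
that group is connected and their Lie algebras generate its Lie algebra. So this
map is a composition of shears.

Let $\Theta_{s,\tau}$ be the composition of these maps over all $i$. If $V$ is
the vector field of $H$, then
$$\Theta_{s,\tau}(z)=z+\tau V(s,t,z)+O(\tau^2)$$
locally uniformly, together with all derivatives in $(z,t)$. Thus $\Theta$ is a
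consistent one-step method for the flow of $V$. Its action on $m$-jets in
$(z,t)$ is likewise a consistent one-step method for the variational equations.
By the convergence theorem for such methods \cite[Section II.3]{hnw},
$\Theta_{1-\tau,\tau}\circ\dots\circ\Theta_{0,\tau}$ with $\tau=1/N$ converges
in $C^m$ to the time-one map as $N\to\infty$.
\end{proof}

Next we gain control of the leading coefficient. Powers of vectors are taken
coordinate by coordinate, and $y+2$ means $(y_1+2,\dots,y_d+2)$.

\begin{lem}\label{lem:leading}
Any composition of shears is a limit in $C^\infty_{\rm loc}$ of compositions of
shears $(\omega,y)\mapsto(X,\Xi)$ for which $X$ has positive degree in $t$ and
leading coefficient $c(y+2)^\kappa$, with $c>0$ and $\kappa\ge1$.
\end{lem}
\begin{proof}
By inserting identity maps we may assume that the two forms of shear alternate,
beginning and ending with the first form. Put $z_{-1}=\omega$ and $z_0=y$. The
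composition is then computed by a recursion
$z_j=z_{j-2}+\nabla h_j(z_{j-1},t)$, for $1\le j\le r$, and its first component
is $z_r$.

Fix integers $k_j\ge2$ with $k_j$ greater than the total degree of $h_j$. For
$\eta>0$ replace the recursion by
\begin{align*}
z_1&=\omega+\nabla h_1(y,t)+\eta\,t^{k_1}(y+2),\\
z_j&=z_{j-2}+\nabla h_j(z_{j-1},t)+\eta\,z_{j-1}^{k_j}\qquad(2\le j\le r).
\end{align*}
The added terms are gradients, so this is again a composition of shears. It
converges to the original one as $\eta\to0$.

We claim that $z_j$ has degree $M_j=k_1\cdots k_j$ in $t$, with leading
coefficient $c_j(y+2)^{k_2\cdots k_j}$ and $c_j>0$. This is clear for $j=1$. For
$j\ge2$, the term $z_{j-2}$ has degree at most $M_{j-1}$ in $t$, and
$\nabla h_j(z_{j-1},t)$ has degree at most $(k_j-1)M_{j-1}$. So only the last
term contributes to the coefficient of $t^{M_j}$, and the claim follows by
induction.
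\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tame}]
Write $\varphi=x'\cdot y+g$, and extend $g$ smoothly to a neighbourhood of
$D\times\ball$. Let $\theta:\R^d\to\R^d$ be a smooth radial map that is the
identity near $\ball$, has $\|D\theta\|\le1$, and has image in a slightly larger
ball. Replacing $g$ by $g(\theta(x'),t,\theta(y))$ does not change it on
$D\times\ball$. So we may assume that $g$ is defined on
$\R^d\times[-1,1]\times\R^d$ with $\sup\|\partial_{x'}\partial_yg\|<1$.

Put $\varphi_s=x'\cdot y+sg$. For fixed $(s,t)$ the two maps
$$(x',y)\mapsto(\nabla_y\varphi_s,\ y),\qquad
(x',y)\mapsto(x',\ \nabla_{x'}\varphi_s)$$
are diffeomorphisms of $\R^{2d}$, because each perturbs the identity by a
contraction in one variable. The second composed with the inverse of the first
is a diffeomorphism $\chi_{s,t}:(\omega,y)\mapsto(x',\xi)$, and
$\chi_{0,t}=\mathrm{id}$. At fixed $t$ we have
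$\mathrm d\varphi_s=\xi\cdot\mathrm dx'+\omega\cdot\mathrm dy$. Hence
$\mathrm d\xi\wedge\mathrm dx'=\mathrm dy\wedge\mathrm d\omega$, so
$\chi_{s,t}$ is symplectic.

Fix $m\ge2$, and a ball $K$ whose interior contains
$(\nabla_y\varphi(x,y),y)$ for all $(x,y)\in D\times\ball$. By
Lemmas~\ref{lem:shear} and \ref{lem:leading} there are polynomial symplectic
maps $(X,\Xi)$ arbitrarily close to $\chi_{1,t}$ in $C^m(K\times[-1,1])$, such
that the leading coefficient of $X$ in $t$ is $b(y)=c(y+2)^\kappa$. This $b$
embeds $\ball$.

The map $(\omega,y,t)\mapsto(X,y,t)$ is then $C^m$-close to a diffeomorphism. By
the inverse function theorem there is a smooth $\Omega(x',t,y)$ on
$D\times\ball$, which is $C^m$-close to $\nabla_y\varphi$, with
$X(\Omega,y,t)=x'$. The function $\Sigma=\Xi(\Omega,y,t)$ is $C^m$-close to
$\nabla_{x'}\varphi$. Since $(X,\Xi)$ is symplectic, the form
$\Sigma\cdot\mathrm dx'+\Omega\cdot\mathrm dy$ is closed on $\ball\times\ball$
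for each $t$. Therefore
$$\tilde\varphi(x',t,y)=\varphi(0,t,0)+\int_0^1\big[\Sigma(sx',t,sy)\cdot x'
+\Omega(sx',t,sy)\cdot y\big]\dd s$$
satisfies $\nabla_y\tilde\varphi=\Omega$, and so satisfies \eqref{tame}. The
same formula with $\nabla_{x'}\varphi$ and $\nabla_y\varphi$ in place of
$\Sigma$ and $\Omega$ gives back $\varphi$. So $\tilde\varphi$ is $C^m$-close to
$\varphi$. In particular it lies in $\PP$, and it is tame.
\end{proof}

\section{Dense and generic phases}\label{sec:generic}
\begin{proof}[Proof of Theorem~\ref{thm:dense}]
By Proposition~\ref{prop:tame} it suffices to treat a tame phase. Let $M$ be the
degree of $X$ in $t$, and let $p=Md+1$. Only a bounded set of $\omega$ give
non-empty tubes. For these, the coefficients of $X(\omega,y,\cdot)$ are bounded
by some constant $A$. Increasing $A$ if necessary, \eqref{tame} shows that
$$T^\delta_y(\omega)\subset\{(x',t):|t|\le1,\ |x'-X(\omega,y,t)|<A\delta\}.$$
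Lemma~\ref{lem:lift} with $R=\infty$ now gives $\K_\delta f(y)\le G(b(y))$. The
map $b$ is injective with Jacobian bounded below, so \eqref{maximal} follows.

Let $E$ be a Kakeya set over $Y\ne\emptyset$ with $\dim_HE<\alpha+1$. Take $F_k$
from Lemma~\ref{lem:link}, and let $Y_k$ be the set of $y\in Y$ that satisfy
\eqref{often}. By \eqref{maximal} and Chebyshev's inequality, for every
$\eps>0$,
$$|\ball\cap\nbd_{c2^{-k}}Y_k|\lesssim_\eps k^{2p}\,2^{k\eps}\,2^{-k(d-\alpha)}.$$
So $Y_k$ is covered by $O(k^{2p}2^{k(\alpha+\eps)})$ balls of radius $2^{-k}$.
Each point of $Y$ lies in infinitely many $Y_k$, and hence $\dim_HY\le\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
We mark the phase by a superscript. Let $\psi$ be tame and let $j\ge2$. By
\eqref{maximal} we can choose $\delta=\delta(\psi,j)<1/j$ so small that
$$\big|\{\K^\psi_{2\delta}\one_F\ge2^{-d}/j\}\big|\le\delta^{-1/j}|F|
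\qquad\text{for all measurable }F.$$
If $\sup|\nabla_y\varphi-\nabla_y\psi|<\delta$, then each $\delta$-tube for
$\varphi$ lies in a $2\delta$-tube for $\psi$. So
$\K^\varphi_\delta\le2^d\K^\psi_{2\delta}$, and
\begin{equation}\label{onescale}
\big|\{\K^\varphi_\delta\one_F\ge1/j\}\big|\le\delta^{-1/j}|F|
\qquad\text{for all measurable }F.
\end{equation}
Let $U_j\subset\PP$ be the union of these neighbourhoods over all tame $\psi$.
It is open, and it is dense by Proposition~\ref{prop:tame}. Fix $\varphi$ in the
residual set $\bigcap_jU_j$. For each $j$ there is a $\delta_j<1/j$ at which
\eqref{onescale} holds.

Let $E$ be a Kakeya set over $Y\ne\emptyset$ with $\dim_PE<\alpha+1$. Write
$E=\bigcup E_i$, where each $E_i$ has upper Minkowski dimension less than
$\alpha+1$. Let $Y_{i,l}$ be the set of $y\in Y$ such that some
$\Gamma_y(\omega)$ meets $E_i$ at a set of heights of outer measure at least
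$1/l$. By countable subadditivity the sets $Y_{i,l}$ cover $Y$. For $j\ge l/c$,
Lemma~\ref{lem:link}(i) and \eqref{onescale} give
$$|\ball\cap\nbd_{c\delta_j}Y_{i,l}|\le\delta_j^{-1/j}\,|\nbd_{\delta_j}E_i|
\lesssim_i\delta_j^{\,d-\alpha-1/j}.$$
So each $Y_{i,l}$ has lower Minkowski dimension at most $\alpha$. Hence
$\dim_HY\le\alpha$.
\end{proof}

\section{Random phases}\label{sec:random}
For Hausdorff dimension we need an estimate at every small scale. If we truncate
the power series of a curve at accuracy $\delta$, its top coefficient may be
barely larger than $\delta$, and it then says little about the direction. We use
the coefficient below it, at the cost of a single factor $R=\delta^{-1/M}$.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Put $\eps_0=1$ and $\eps_1=1/4$. For $M\ge2$ choose $\eps_M\le\eps_{M-1}^M$ so
small that
\begin{equation}\label{choice}
L(M,M,1/M)\,\big(M\log_2^2(1/\delta)\big)^{Md+1}\le\delta^{-1/M}
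\qquad\text{for all }\delta<\eps_M,
\end{equation}
where $L$ is the constant in Lemma~\ref{lem:lift}. Write
$\tilde\psi_k=\psi_k+\eps_kg_k|y|^2$, so that
$\|\tilde\psi_k\|_{C^3}\lesssim\eps_k$. Implied constants may depend on $\eta$
and on the $\psi_k$, but not on the $g_k$. The curves are
$x'=\omega-\sum_kt^k\nabla\tilde\psi_k(y)$.

For small $\delta=2^{-k}$ define $M$ by $\eps_{M+1}\le\delta<\eps_M$, so that
$M\to\infty$ as $\delta\to0$. Put $R=\delta^{-1/M}$ and $p=Md+1$. Then
$$\eps_{M-1}\ge\eps_M^{1/M}>\delta^{1/M},$$
and in particular $R\ge4$. Let
$$\Phi(y)=\sum_{i=0}^MR^{i-M}\nabla\tilde\psi_i(y),\qquad
X(t)=\omega-\delta t^M\omega-\sum_{i=0}^Mt^i\nabla\tilde\psi_i(y).$$
Since $R^{-M}=\delta$ we have $b_R(X)=-\Phi(y)$. If $T^\delta_y(\omega)$ is
non-empty, then $X$ has bounded coefficients and the tube lies within
$O(\delta)$ of its graph. Once $M$ is large we can therefore apply
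Lemma~\ref{lem:lift} with $A=M$ and $\eps=1/M$. It gives
\begin{equation}\label{viaPhi}
\K_\delta f(y)\le G(-\Phi(y)),\qquad
\int G^p\le L(M,M,1/M)\,\delta^{-1/M}\int|f|^p.
\end{equation}

Let $\kappa=\delta^{3d/M}$ and $Z_k=\{y\in\ball:|\det D\Phi(y)|<\kappa\}$. Fix
$y$, and all the $g_i$ except $g_{M-1}$. Then $\det D\Phi(y)$ is a monic
polynomial of degree $d$ in $\sigma g_{M-1}$, where
$\sigma=2\eps_{M-1}/R\ge\delta^{2/M}$. If $y\in Z_k$, then $\sigma g_{M-1}$ is
within $\delta^{3/M}$ of a root. This has probability $O(\delta^{1/M})$. So
$$\mathbb E\sum_k|Z_k|\lesssim\sum_MM\eps_M^{1/M}
\le\sum_MM\eps_{M-1}<\infty.$$
Fix an outcome for which $\sum|Z_k|<\infty$.

We have $\|\Phi\|_{C^2}\lesssim1$. So at a point $y\notin Z_k$ the least
singular value of $D\Phi$ is $\gtrsim\kappa$, and $\Phi$ is injective on the
intersection of $\ball$ with a ball of radius $\sim\kappa$ about $y$. Covering
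$\ball\setminus Z_k$ by $O(\kappa^{-d})$ such balls and changing variables, we
obtain
$$\int_{\ball\setminus Z_k}G(-\Phi(y))^p\dd y\lesssim\kappa^{-d-1}\int G^p.$$
With \eqref{choice}, \eqref{viaPhi} and Chebyshev's inequality this gives
$$\big|\{y\notin Z_k:\K_\delta\one_F(y)\ge1/(Mk^2)\}\big|
\lesssim\delta^{-(3d(d+1)+2)/M}\,|F|.$$

Suppose that $E$ is a Kakeya set over $Y$ with $\dim_HE<\alpha+1<n$, and take
$F=F_k$ from Lemma~\ref{lem:link}. Since $M\to\infty$ and
$|F_k|\lesssim2^{-k(d-\alpha)}$, the right side is summable in $k$. By the
Borel--Cantelli lemma, almost every $y$ satisfies \eqref{often} for only
finitely many $k$. So $Y$ is a null set.
\end{proof}

\section{Arithmetic methods}\label{sec:arith}
\subsection{The obstruction}
\begin{proof}[Proof of Theorem~\ref{thm:sum}: necessity]
Let $W\subset(\Q^d)^k$ be secular, of dimension $m$. Choose a lattice
$\Lambda\subset W\cap\Z^{dk}$ of rank $m$ with $X_j\Lambda\subset\Z^{dk}$ for
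all $j$, and put $\Lambda'=X_1W\cap\Z^{dk}$, which also has rank $m$. Let
$\A\subset\Lambda'$ and $\B\subset\Lambda$ consist of the points of norm at most
$r$, and let $\G=\A\times\B$.

Each $\pi_{X_j}(\G)$ lies in $\Lambda'$, so it has $O(r^m)$ elements, as do $\A$
and $\B$. But $\#\pi_{-I}(\G)=\#\G\sim r^{2m}$, because $X_1W\cap W=0$. Now send
$(\Z^d)^k$ to $\Z^d$ by $(z_i)\mapsto\sum_iq^iz_i$. This map commutes with every
matrix, and it is injective on $\pi_{-I}(\G)$ if the integer $q$ is large. So
\eqref{sumdiff} fails as $r\to\infty$, for every $\eps>0$.
\end{proof}

\subsection{The gain}
As in \cite{bourgain:dim} we start from the Balog--Szemer\'edi--Gowers theorem.
We then show that a near-extremal set is almost a module over a ring of
matrices, in the manner of sum-product arguments.

\begin{proof}[Proof of Theorem~\ref{thm:sum}: sufficiency]
Assume that there is no secular subspace with $k\le d$. Let $\mathcal R$ be the
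$\Q$-algebra generated by $I$ and the matrices $T_j=X_1^{-1}X_j$, and let
$$V=\{v\in\Q^d:\ rv\in\Q^d\text{ and }X_1rv\in\Q^d\text{ for all }
r\in\mathcal R\}.$$
As $\Q^d$ is finite-dimensional, finitely many of these conditions define $V$.

Let $U\subset V$ be a non-zero subspace with basis $u_1,\dots,u_k$. The space
$W=\{(ru_1,\dots,ru_k):r\in\mathcal R\}$ is non-zero and satisfies
$X_jW\subset X_1W\subset(\Q^d)^k$. It is not secular, so there are
$r,r'\in\mathcal R$ with $X_1r=r'\ne0$ on $U$. Applying this repeatedly, we fix
subspaces and elements of $\mathcal R$ with
\begin{equation}\label{chain}
V=U_0\supsetneq\dots\supsetneq U_l=0,\qquad U_{i+1}=U_i\cap\ker r_i,\qquad
X_1r_i=r_i'\text{ on }U_i.
\end{equation}

Given a non-empty $\G$, let $M$ be the maximum in \eqref{sumdiff} and write
$\#\pi_{-I}(\G)=M^2/K$. Write $\alpha\lessapprox\beta$ for
$\alpha\le CK^C\beta$, where $C$ depends only on the $X_j$, and say ``few'' for
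$\lessapprox1$. We shall prove that $M\lessapprox1$. Several times we use the
following covering principle, which is proved by taking a maximal disjoint
subfamily.
\begin{quote}
Suppose that for each $s\in S$ we have a set $N_s\subset N$ with
$\#N_s\gtrapprox M$, and that all the sets $s+N_s$ lie in one set of size
$\lessapprox M$. Then $S$ is covered by few translates of $N-N$.
\end{quote}

\emph{Step 1: an approximate group.} Discard pairs until $\pi_{-I}$ is injective
on $\G$ and $\#\G=M^2/K$. Then discard the elements of $\B$ with fewer than
$M/2K$ neighbours in $\G$, which removes at most half of the pairs. Apply the
Balog--Szemer\'edi--Gowers theorem \cite[Theorem 2.29]{taovu} to $\A$ and
$X_1\B$. We get subsets $A_1\subset\A$ and $B_1\subset\B$, each of size
$\gtrapprox M$, whose full sumset $A_1+X_1B_1$ has size $\lessapprox M$. By the
Pl\"unnecke--Ruzsa inequalities \cite[Section 6.5]{taovu}, any fixed iterated
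sum or difference of copies of $B_1$ has size $\lessapprox M$.

Put $P=B_1-B_1$, and call a subset of $\R^d$ \emph{controlled} if it is covered
by few translates of $P$. The covering principle, with $N_s=B_1$, shows that
$P+P$ is controlled. It also shows that $q^{-1}P$ is controlled for any fixed
integer $q\ge1$, because $\#(q^{-1}P+B_1)=\#(P+q\cdot B_1)\lessapprox M$. So
sums, differences and fixed rational dilates of controlled sets are controlled.

\emph{Step 2: an approximate module.} There are $\gtrapprox M^2$ pairs of $\G$
with $b\in B_1$. By two further popularity arguments we find $A_2\subset\A$ and
$B_2\subset B_1$, with $\#B_2\gtrapprox M$, such that each $a\in A_2$ has
$\gtrapprox M$ neighbours in $B_1$ and each $b\in B_2$ has $\gtrapprox M$
neighbours in $A_2$. The covering principle now gives three facts:
\begin{itemize}
\item $A_2$ is covered by few translates of $X_1P$, using $\pi_{X_1}(\G)$;
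\item $X_jB_2$ is covered by few translates of $A_2-A_2$, using
$\pi_{X_j}(\G)$;
\item $P$ is covered by few translates of $B_2-B_2$, using $P+B_1$.
\end{itemize}
By the last two, $X_jP$ is covered by few translates of $A_2+A_2-A_2-A_2$. In
particular $X_1P$ meets few cosets of $\Q^d$. By the first, $T_jP$ is
controlled. Hence each fixed $r\in\mathcal R$ takes controlled sets to
controlled sets.

It follows that $rB_1$ and $X_1rB_1$ meet few cosets of $\Q^d$. Apply this to
the finitely many $r$ that define $V$. By pigeonholing, $\gtrapprox M$ elements
of $B_1$ lie in one coset of $V$. So $S_0=P\cap V$ has size $\gtrapprox M$.

\emph{Step 3: if $S$ and $X_1S$ are both controlled, then $\#S\lessapprox1$.}
The graph $\G$ has $\gtrapprox M^2$ pairs in $A_2\times B_1$, and they have
distinct differences. So
$$M^2\lessapprox\#(A_2-B_1)\lessapprox\#(X_1P+P).$$
For each $z\in X_1P+P$ fix one representation $z=X_1p+p'$. The map
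$(z,s)\mapsto(p+s,\ p'-X_1s)$ is injective, since its value determines $z$ and
then $s$. Hence
$$\#(X_1P+P)\,\#S\le\#(P+S)\,\#(P-X_1S)\lessapprox M^2,$$
which proves the assertion.

\emph{Step 4: descent.} Suppose that $S_i\subset U_i$ is controlled and has size
$\gtrapprox M$. By \eqref{chain}, both $r_iS_i$ and $X_1r_iS_i=r_i'S_i$ are
controlled. So $\#(r_iS_i)\lessapprox1$ by Step 3, and some fibre of $r_i$ in
$S_i$ has size $\gtrapprox M$. A translate of this fibre is a controlled set
$S_{i+1}\subset U_{i+1}$. Starting from $S_0$ we reach $U_l=0$, and so
$M\lessapprox1$.

This is \eqref{sumdiff}, for some $\eps>0$, up to a constant factor. To remove
the factor, apply the inequality to
$\{\sum_{i<m}q^i(a_i,b_i):(a_i,b_i)\in\G\}$ with $q$ large, take $m$th roots,
and let $m\to\infty$.
\end{proof}

\subsection{Parabolas}
Consider the curves $x'=\omega-ty-t^2Cy$, where $C$ is a rational matrix. Fix
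rational heights $t_0\ne t_1$ with $I+(t_0+t_1)C$ invertible. Wisewell showed
that the slice at height $(1-\lambda)t_0+\lambda t_1$ corresponds to the matrix
$$X(\lambda)=\frac{\lambda}{1-\lambda}(I+\lambda H)^{-1}\big(I-(1-\lambda)H\big),
\qquad H=(t_1-t_0)C\big(I+(t_0+t_1)C\big)^{-1}.$$
We take $\lambda\in(0,1)$ rational, leaving out the finitely many values for
which a factor is singular.

\begin{cor}\label{cor:parabola}
If $\ker C\ne\ker C^2$, then \eqref{sumdiff} fails for every finite set of
matrices $X(\lambda_j)$ and every $\eps>0$. If $\ker C=\ker C^2$, then it holds
for some $\eps>0$ with just two matrices $X(\lambda)$ and $X(\mu)$. Here
$\lambda\ne\mu$ are arbitrary, provided that $1-\lambda-\mu$ is not a sum of two
(possibly equal) reciprocals of eigenvalues of $H$.
\end{cor}
\begin{proof}
In the first case take $v\in\Q^d$ with $H^2v=0\ne Hv$. Then
$X(\lambda)v=\frac\lambda{1-\lambda}(v-Hv)$ for all $\lambda$, so $\Q v$ is
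secular.

In the second case $T=X(\lambda)^{-1}X(\mu)$ is a non-zero multiple of
$\tau(H)$, where
$$\tau(h)=\frac{(1+\lambda h)(1-(1-\mu)h)}{(1+\mu h)(1-(1-\lambda)h)}.$$
We have $\tau(0)=1$, and for $h=1/u$,
$$\frac{\mu-\lambda}{\tau(h)-1}=u^2+(\lambda+\mu-1)u-\mu(1-\lambda).$$
By the condition on $\lambda+\mu$, the function $\tau$ is injective on the
spectrum of $H$ and has non-zero derivative at each non-zero eigenvalue. The
eigenvalue $0$, if present, is semisimple. So $T$ and $H$ have minimal
polynomials of the same degree, and $\Q[T]=\Q[H]$, which contains $X(\lambda)$.
A secular subspace $W$ would be invariant under $T$, and hence under
$X(\lambda)$. This contradicts $X(\lambda)W\cap W=0$.
\end{proof}

The condition $\ker C=\ker C^2$ is also Nadjimzadah's criterion \cite{nad:lift}
for the Kakeya sets of these parabolas to have full dimension. So four slices
give a gain precisely when the sets have dimension $n$.

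\section{Final remarks}\label{sec:final}
Theorems~\ref{thm:generic} and \ref{thm:dense} also hold within the class of
translation-invariant phases $x'\cdot y+\psi(t,y)$, which contains Wisewell's
parabolic Kakeya phases. There the shears are unnecessary. It is enough to
approximate $\psi$ by a polynomial and add $\eta t^M|y|^2$ with $M$ large.

The reason that Theorem~\ref{thm:generic} concerns packing dimension is visible
in its proof. Both $p$ and the constant in \eqref{maximal} depend on the tame
phase, so a generic phase inherits the estimate only along a sparse sequence of
scales. A Hausdorff cover is free to avoid those scales.
Theorem~\ref{thm:random} fills the gaps, but only for very rapidly decreasing
Taylor coefficients. Whether full Hausdorff dimension holds on an open dense set
of smooth phases, or even on a residual set, is not decided here. A natural
route would be to prove \eqref{maximal} with $p$ governed by the order of
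contact of the curves, in the sense of \cite{glx}, rather than by their degree.

Two parts of Wisewell's sumset question also remain. Theorem~\ref{thm:sum} does
not cover the case in which every $X_j$ is singular, and it does not give the
best value of $\eps$.

\end{document}
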